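\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\pres}[2]{\langle\, #1 \mid #2 \,\rangle}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

\begin{document}
\title{The Tits alternative for generalized triangle groups of type $(p,4,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized triangle groups of type $(p,q,r)$ are the groups
$\pres{x,y}{x^p=y^q=w(x,y)^r=1}$. A conjecture of Rosenberger predicts that
each of them is virtually soluble or has a non-abelian free subgroup. Three
types have remained open: $(2,3,2)$, $(2,4,2)$ and $(2,5,2)$. We settle the
type $(2,4,2)$, and so obtain the conjecture for type $(p,4,2)$ for every
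$p\geq 2$.
\end{abstract}

\section{Introduction}

Given integers $p,q,r\geq2$ and a cyclically reduced word $w(x,y)\in\Z_p*\Z_q$
involving both generators, the group
\[ G=\pres{x,y}{x^p=y^q=w(x,y)^r=1} \]
is called a \emph{generalized triangle group} of \emph{type} $(p,q,r)$.
Rosenberger's conjecture~\cite{Ros} asserts the Tits alternative for these
groups: if $G$ is not virtually soluble then it has a non-abelian free subgroup.

Up to interchanging $p$ and $q$, earlier work leaves only the types $(2,3,2)$,
$(2,4,2)$ and $(2,5,2)$. (The case $1/p+1/q+1/r<1$ is in~\cite{BMS}, the case
$r\geq3$ in~\cite{FLR}, and type $(4,4,2)$ in~\cite{H98}. Type $(3,4,2)$ was
completed by Howie and Williams~\cite{HW}, following work of Benyash-Krivets and
Barkovich, and types $(3,3,2)$ and $(3,5,2)$ are due to
Howie~\cite{H332,H352}. The other cases are surveyed in~\cite{FRR,H242}, and
partial results on type $(2,3,2)$ appear in~\cite{H332,HK}.) We extend the
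theorem of Howie and Williams from $p=3$ to all $p\geq 2$:

\begin{maintheorem}
Let $p\geq2$ and $\Gamma=\pres{x,y}{x^p=y^4=w(x,y)^2=1}$, where $w(x,y)$ is any
cyclically reduced word of length at least $2$ in $\Z_p*\Z_4$. Then $\Gamma$ is
virtually soluble or contains a non-abelian free subgroup.
\end{maintheorem}

The new case is $p=2$. It reduces Rosenberger's conjecture to the types
$(2,3,2)$ and $(2,5,2)$, which we do not treat.

The closest earlier result is due to Howie~\cite{H242}. Building on work of
Benyash-Krivets, he settled three of the four possibilities for the parities of
the exponent sums of $x$ and $y$ in $w$. In the fourth he determined the trace
polynomial of a counterexample, and showed that $w$ must have free product
length at least $68$, or at least $196$ with the aid of a computer. We start
from his reduction (Theorem~\ref{thm:howie} below) and deal with words of all
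the remaining lengths. Small cancellation has been applied before to individual
words arising in searches~\cite{H332,H242}. Here we use the trace polynomial to
control the long self-overlaps of all the remaining words at once, well enough
to run a curvature argument. No computer calculations are involved.

\section{Preliminaries}

Let $G=\pres{x,y}{x^2=y^4=w^2=1}$, where $w=xy^{\beta_1}\cdots xy^{\beta_k}$,
$k\geq1$ and $1\leq\beta_i\leq3$. Take $X,Y\in SL(2,\C)$ with $\tr X=0$,
$\tr Y=\sqrt2$ and $\tr XY=\lambda$, so that
\begin{equation}\label{eq:CH}
X^2=-I,\qquad Y^2=\sqrt2\,Y-I,\qquad Y+Y^{-1}=\sqrt2\,I.
\end{equation}
The trace of a word in $X,Y$ is a polynomial in $\lambda$ over
$\Z[\sqrt2]$~\cite{Hor}. Up to sign, it depends only on the conjugacy class of
the word in $\Z_2*\Z_4$. The \emph{trace polynomial}
$\tau(\lambda)=\tr w(X,Y)$ has degree $k$, and is an even polynomial if $k$ is
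even. Any root of $\tau$ gives a representation $G\to PSL(2,\C)$, which shows
that $x$ and $y$ have orders $2$ and $4$ in $G$.

\begin{theorem}[{Howie \cite[Theorem 1.2 and \S6]{H242}}]\label{thm:howie}
Suppose that $G$ is not virtually soluble and has no non-abelian free subgroup.
Then $\beta_i=2$ for exactly one $i$, we have $k=2m$ where the odd part of $m$
is at least $17$, and $\tau(\lambda)=\sqrt2(\lambda^2-1)^m$.
\end{theorem}

We also use the theorem of Fine and Wilf~\cite{FW}: a finite sequence with
periods $q$ and $q'$ and length at least $q+q'-\gcd(q,q')$ has period
$\gcd(q,q')$.

Next we fix our conventions for van Kampen diagrams; see~\cite{LS} for
background. Let $K$ be the graph whose vertices are the cosets
$g\langle y\rangle$ and whose directed edges are the elements $g\in G$. The edge
$g$ runs from $g\langle y\rangle$ to $gx\langle y\rangle$ and has inverse $gx$.
Consecutive edges of a path have the form $g,\,gxy^b$. Thus a path spells a
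word, with a letter $x$ for each edge and a power of $y$ for each turn. The
graph $K$ is the quotient of the Bass--Serre tree of $\Z_2*\Z_4$ (with vertices
of degree $2$ suppressed) by the normal closure of $w^2$, which acts freely. So
$K$ becomes simply connected when the closed paths spelling $w^2$ are filled in.

Let $u$ be a cyclically reduced word of length at least $2$ that is trivial in
$G$. By van Kampen's lemma there is a \emph{diagram} for $u$. This is a
$2$-sphere made of oriented polygons (\emph{faces}) whose edges are glued in
pairs, together with a combinatorial map of its $1$-skeleton to $K$, such that
one face (the \emph{outer} face) spells $u$ and the others (the \emph{inner}
faces) spell $w^{\pm2}$.

Each corner of a face is labelled by a non-trivial power of $y$, and the labels
around a vertex have product $1$. Call a corner \emph{straight} if its label is
$y^2$, and \emph{odd} otherwise. Then every vertex has degree at least $2$ and
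an even number of odd corners. A vertex of degree $3$ has one straight corner
and two odd corners with equal labels. A \emph{break} is an odd corner at a
vertex of degree at least $3$. We give a break \emph{weight} $2$ if its vertex
has degree at least $4$ and it is next to a straight corner in the cyclic order
around that vertex. All other breaks have weight $1$.

\begin{lemma}\label{lem:euler}
In a diagram with $F$ faces the total weight is at most $4F-8$.
\end{lemma}

\begin{proof}
By Euler's formula $\sum_v(2\deg v-4)=4F-8$, so it is enough to bound the weight
at a vertex $v$ by $2\deg v-4$. This is clear if $\deg v\leq3$. Otherwise let
$v$ have $a$ odd and $b$ straight corners. If $a\leq2$ the weight is at most
$4$, and if $a\geq4$ it is at most $a+2b\leq2(a+b)-4$.
\end{proof}

\section{Proof of Main Theorem}

For $p\geq3$ the result is contained in~\cite{HW,H98,BMS}. So let
$\Gamma=\pres{x,y}{x^2=y^4=w^2=1}$; the letters $p,q,r$ are now free for other
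uses. Since $\Z_4*\Z_2$ has a non-abelian free subgroup,
Theorem~\ref{thm:howie} reduces the Main Theorem to the following statement.

\begin{proposition}\label{prop}
Suppose that $m\geq6$ is not a power of $2$ and that
\[ w=y^2\,x\,y^{\e_{1-m}}\,x\,y^{\e_{2-m}}\cdots x\,y^{\e_{m-1}}\,x
   \qquad(\e_i=\pm1) \]
has trace polynomial $\pm\sqrt2(\lambda^2-1)^m$. Then $y$ and $xy^2x$ generate
their free product $\Z_4*\Z_2$ in $\Gamma$.
\end{proposition}

We keep these hypotheses for the rest of the paper.
Lemmas~\ref{lem:c}--\ref{lem:chain} concern the sequence $(\e_i)$, and
Lemmas~\ref{lem:light} and~\ref{lem:final} apply them to diagrams.

Write $\e_i=(-1)^{d_i}$ with $d_i\in\Z_2$. Indices are always integers. The
\emph{$2$-part} of a non-zero integer is the largest power of $2$ dividing it.
Let $\ell$ be the $2$-part of $m$, so that $\ell<m$. Define $c^{(n)}_i\in\Z_2$ by
\[ (T+1+T^{-1})^n=\sum_i c_i^{(n)}T^i\quad\text{in }\Z_2[T^{\pm1}], \]
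and put $c_i=c_i^{(m)}$. The first lemma holds with any positive integer in
place of $m$.

\begin{lemma}\label{lem:c}
\begin{enumerate}
\item[(a)] We have $c_{-i}=c_i$ and $c_0=c_{m-\ell}=c_m=1$. If $|i|>m$ or
$\ell\nmid i$ then $c_i=0$.
\item[(b)] If $m$ and $i$ are odd then $c_{i-1}+c_i+c_{i+1}=0$.
\item[(c)] If $h\neq0$ has $2$-part $N$ and $c_h=1$, then $c_{h-N}\neq c_{h+N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=2n+\beta$ with $\beta\in\{0,1\}$. Since squaring is additive modulo $2$,
\[ c_{2i}=c^{(n)}_i,\qquad c_{2i+1}=\beta\,(c^{(n)}_i+c^{(n)}_{i+1}). \]
This gives (b), and (c) for odd $h$. The rest follows by induction on $m$.
\end{proof}

The next lemma is a form of a congruence of Howie~\cite[Lemma 6.2]{H242}. We
include a proof in our notation.

\begin{lemma}\label{lem:cong}
For $|i|<m$ we have $c_i=1+d_i+d_{-i}$.
\end{lemma}

\begin{proof}
Put $\lambda=t+t^{-1}$ and $T=t^2$, and work modulo $\sqrt2$, so that
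$\lambda^2-1\equiv T+1+T^{-1}$. It is enough to show that, for an arbitrary
choice of the signs $\e_i$,
\begin{equation}\label{eq:cong}
\frac{\tr w(X,Y)}{\sqrt2}\equiv T^m+T^{-m}+\sum_{|i|<m}(1+d_i+d_{-i})T^i .
\end{equation}
By~(\ref{eq:CH}), the trace of a word modulo $\sqrt2$ depends only on its image
in $\pres{x,y}{x^2=y^2=1}$, and $(xy)^{2i}$ has trace $T^i+T^{-i}$.

If $\e_{-i}=-\e_i$ for all $i\neq0$, then $w=y^2v$ with $v$ conjugate to
$y^{\pm1}$. Hence $\tr w=\sqrt2\tr(yv)\pm\sqrt2$, which gives~(\ref{eq:cong}).
Now change one sign $\e_i$ in any word $w$ of our form. By~(\ref{eq:CH}), the
sum of the old and new traces is $\sqrt2$ times the trace of the word with
$y^{\e_i}$ deleted, and that word has image $(xy)^{\pm2i}$. So both sides
of~(\ref{eq:cong}) change by $T^i+T^{-i}$.
\end{proof}

We will often use Lemma~\ref{lem:cong} without comment. Let $f$ be a translation
$i\mapsto i+q$ with $q\neq0$, or a reflection $i\mapsto s-i$, of $\Z$. Suppose
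that $i,f(i)\in(-m,m)$. We say that $f$ \emph{respects} $i$ if $d_{f(i)}=d_i$ in
the case of a translation, or $d_{f(i)}\neq d_i$ in the case of a reflection.
Otherwise $f$ is \emph{blocked} at $i$. Note that a reflection never respects a
fixed point. We call $f$ a \emph{match} on $[a,b]\subseteq[-m,m]$, where $a<b$,
if $f[a,b]\subseteq[-m,m]$ and $f$ respects every $i\in(a,b)$.

A \emph{left fold} with parameter $p$, where $1\leq p\leq m$, is a match
$i\mapsto-p-i$ on $[-m,m-p]$. A \emph{right fold} is a match $i\mapsto p-i$ on
$[p-m,m]$, again with $1\leq p\leq m$. In both cases $p$ is odd. Replacing $w$
by a conjugate of $w^{-1}$ replaces $\e_i$ by $-\e_{-i}$, preserves our
hypotheses, and interchanges left and right. This is what we mean below by
\emph{symmetry}.

\begin{lemma}\label{lem:long}
Let $f$ be a match on $[-m,j]$, where $j\geq0$. Then one of the following holds:
\begin{enumerate}
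\item[(i)] $f$ is a left fold, $j<m$, and $f$ is not blocked at $j$;
\item[(ii)] $f$ is a translation and $j=0$;
\item[(iii)] $f$ is a translation $i\mapsto i+q$ and $j=1$. In this case $m$ and
$q$ are odd, $c_i=c_{q-i}$ for $0\leq i\leq q$, and there is no left fold.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f(i)=-p-i$. Then $0\leq p\leq m-j$. If $p=0$ then $c_i=0$ on
$(-m,0)$, contrary to $c_{\ell-m}=1$. So $p\geq1$, and $f$ respects all of
$(-m,j)\cup(-p-j,m-p)=(-m,m-p)$. This gives (i).

Suppose that $f(i)=i+q$ and $j\geq1$, so that $0<q\leq m-j$. For $-j<i<q+j$ we
have
\[ c_i=1+d_i+d_{-i}=1+d_{i-q}+d_{q-i}=c_{q-i}. \]
If $q$ is even then $c_{q/2}=1+d_{q/2}+d_{-q/2}=1$, and the displayed equation
contradicts Lemma~\ref{lem:c}(c) with $h=q/2$. So $q$ is odd. Since $c_q=c_0=1$,
Lemma~\ref{lem:c} shows that $m$ is odd and $c_{q-1}\neq c_{q+1}$. As
$c_1=c_{-1}$, this forces $j=1$. Finally, a left fold with parameter $p$ would
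agree with $f$ at $-(p+q)/2\in(-m,0)$, and they could not both respect that
point.
\end{proof}

\begin{lemma}\label{lem:two}
\begin{enumerate}
\item[(a)] The sequence $(d_i)_{|i|<m}$ has no period less than $m$.
\item[(b)] If translations give matches on both $[-m,j]$ and $[j,m]$, then $j=0$
and they are the translations by $m$ and $-m$.
\item[(c)] If a translation gives a match on $[-m,1]$, then every match on
$[1,m]$ is a right fold with parameter at least $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A period $q<m$ gives a match on $[-m,m-q]$. By Lemma~\ref{lem:long},
$m-q=1$ and both $m$ and $q$ are odd, which is absurd.

(b) Let the translations be by $q$ and $-q'$. Then $d$ has period $q$ on
$(-m,j+q)$ and period $q'$ on $(j-q',m)$. These intervals share $q+q'-1$
indices, so by the Fine--Wilf theorem $d$ has period $\gcd(q,q')$ on their
intersection, and hence on $(-m,m)$. Since $q\leq m-j$ and $q'\leq m+j$, the
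claim follows from (a).

(c) Let $q$ be as in Lemma~\ref{lem:long}(iii). By (b), a match on $[1,m]$ is a
reflection $i\mapsto s-i$, and $0\leq s\leq m+1$. If $s\geq3$, it respects
$(1,m)\cup(s-m,s-1)=(s-m,m)$. Then $s$ is odd, so $s\leq m$, and we have a right
fold.

Suppose that $s\leq2$. Then $c_i=d_{s-i}+d_{-i}$ for $1<i<m$, so $c$ has period
$q$ on $(1,m)$. Also $q\neq1$, since $c_{m-1}=1$. Put
$\theta_i=c_{i-1}+c_i+c_{i+1}=c_i^{(m+1)}$. This vanishes for odd $i$, and
$\theta_i=\theta_{q-i}$ for $0<i<q$. So $\theta_i=0$ for $1\leq i\leq q$, and in
particular $c_{q+1}=c_q+c_{q-1}=1+c_1$. If $q\leq m-4$ we obtain
$\theta_{q+2}=1+c_1+c_2+c_3=1$, which is impossible as $q+2$ is odd.

Hence $q=m-2\geq5$, and $\theta_{m-1}=c_q+c_{m-1}+c_m=1$. By
Lemma~\ref{lem:c}(a) the $2$-part of $m+1$ divides $m-1$, so $(m+1)/2$ is odd.
Lemma~\ref{lem:c}(b) for the exponent $(m+1)/2$ now gives
$\theta_0+\theta_2+\theta_4=0$. But $\theta_0=1$ and $\theta_2=\theta_4=0$.
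\end{proof}

Given a left fold with parameter $p$, we extend $d$ to a sequence $(D_i)_{i>-m}$
by
\[ D_i=d_i\ \ (|i|<m),\qquad D_m=1+d_{m-p},\qquad D_i=D_{i-p}\ \ (i>m). \]
For $p-m<i<m$ the fold gives $d_{i-p}=1+d_{-i}$. Therefore
\begin{equation}\label{eq:D}
D_i+D_{i-p}=c_i\qquad\text{for all }i>p-m.
\end{equation}
The next two lemmas use the trace polynomial itself, and not only its reduction.

\begin{lemma}\label{lem:p1}
If $m$ is odd, there is no left fold with parameter $1$.
\end{lemma}

\begin{proof}
We first compute two coefficients of the trace. Put $P=Y^2$, $Q=XPX^{-1}$ and
$R=-PQ$. Then $P^2=Q^2=-I$, $Y^{\pm1}=(I\pm P)/\sqrt2$ and
$\tr R=2(\lambda^2-1)$. Writing $\tr R=z+z^{-1}$, our hypothesis says that
\[ P(I+\e_{1-m}Q)(I+\e_{2-m}P)\cdots(I+\e_{m-1}Q) \]
has trace $\pm(z+z^{-1})^m$. Expand this product, and consider the term in which
$I$ is chosen at the indices $i_1<\dots<i_n$. If $n$ is odd, the term is
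conjugate to $\pm P$ or $\pm Q$ and has trace $0$. To treat even $n$, note that
in an alternating product $PQP\cdots$, deleting the last letter and the letter
$\delta$ places before it multiplies the product on the left by $-R^{-\delta}$.
Applying this to the pairs $(i_{2r-1},i_{2r})$ from right to left, we get
\[ (z+z^{-1})^m=\sum_{n\text{ even}}\ \sum_{i_1<\dots<i_n}
(-1)^{n/2}\e_{i_1}\cdots\e_{i_n}\,(z^{m-\delta}+z^{\delta-m}),
\qquad \delta=\sum_r(i_{2r}-i_{2r-1}). \]
Here $0\leq\delta\leq2m-2$. Put $\sigma_i=\e_{i-1}\e_i$ for $2-m\leq i\leq m-1$.
The coefficients of $z^{m-1}$ and $z^{m-2}$ give
\[ \sum_i\sigma_i=0,\qquad
m=\sum_{j\geq i+2}\sigma_i\sigma_j-\sum_i\sigma_{i-1}\sigma_i-\e_{1-m}\e_{m-1}. \]
Squaring the first equation gives $\sum_{i<j}\sigma_i\sigma_j=1-m$. As $m$ is
odd we have $c_{m-1}=1$, so $\e_{1-m}=\e_{m-1}$. Hence
$\sum_i\sigma_{i-1}\sigma_i=-m$.

Now suppose that there is a left fold with parameter $1$. By~(\ref{eq:D}),
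$\sigma_i=(-1)^{c_i}$. Since $\sum\sigma_i=0$ and $c_{-m}=c_{1-m}=c_m=1$, there
are exactly $m+2$ integers $i$ with $c_i=1$. Of the $2m-3$ products
$\sigma_{i-1}\sigma_i$, exactly $(3m-3)/2$ are negative. Counting $i=-m$ and
$i=m+1$ as well, there are at least $(3m+1)/2$ integers $i$ with
$c_{i-1}\neq c_i$.

Let $a$ be the number of even $i$ with $c_i=1$. By Lemma~\ref{lem:c}(b), exactly
$2a$ integers $i$ have $c_{i-1}\neq c_i$, so $a\geq(3m+1)/4$. By
Lemma~\ref{lem:c}(c), each maximal run of ones in the sequence $(c_{2i})$ has
length at most $3$. By Lemma~\ref{lem:c}(b), its two ends give two odd indices
$i$ with $c_i=1$. Thus $m+2\geq5a/3\geq5(3m+1)/12$, which is false for $m\geq7$.
\end{proof}

When $m=N+r$ with $N$ a power of $2$ and $r>0$, we have
\begin{equation}\label{eq:blocks}
c_i=c^{(r)}_{i+N}+c^{(r)}_i+c^{(r)}_{i-N}.
\end{equation}

\begin{lemma}\label{lem:anti}
Suppose that $m=N+r$, where $N$ is a power of $2$ and $0<2r<N$. Then
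$d_i=d_{i-N}$ for some $i\in(-r,m)$.
\end{lemma}

\begin{proof}
If not, we can extend $(\e_i)$ to all of $\Z$ so that $\e_{i+N}=-\e_i$.
By~(\ref{eq:blocks}), $c_r=1$ and $c_i=0$ for $r<i<N-r$. By
Lemma~\ref{lem:cong}, these statements give
\begin{equation}\label{eq:pal}
\e_m=\e_{-m},\qquad \e_i=\e_{3N-i}\quad(m<i<3N-m).
\end{equation}
For $\lambda^2\neq2$ put $S=(XY-YX)/\sqrt{2-\lambda^2}$. It is well known, and
easily checked, that $S\in SL(2,\C)$, that $S$ and $Y^{\pm1}S$ have trace $0$,
and that conjugation by $S$ inverts both $X$ and $Y$. Write
$M(a,b)=Y^{\e_a}X\cdots Y^{\e_{b-1}}X$, and put
\[ C=M(-m,N-m)S,\qquad W=M(-m,m)Y^{\e_m},\qquad V=XM(m+1,3N-m)S. \]
Then $C^2=\pm M(-m,2N-m)$ and $C^3=\pm WV$. By~(\ref{eq:pal}), $W$ is conjugate
to $\pm w(X,Y)$, and $XM(m+1,3N-m)$ is a palindrome with middle letter
$Y^{\pm1}$. So $V$ is conjugate to $Y^{\pm1}S$ and has trace $0$. Let $t=\tr C$.
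Since $C^3=(t^2-1)C-tI$,
\[ \pm\sqrt2(\lambda^2-1)^m=\tr(C^3V^{-1})=(t^2-1)\tr(CV^{-1}). \]
Now $CV^{-1}$ is a word in $X,Y$, and $t^2=2+\tr C^2$ is an even polynomial in
$\lambda$ of degree $2N$. Therefore $t^2=1+\kappa(\lambda^2-1)^N$ for some
constant $\kappa\neq0$. This polynomial has at least $2N-2\geq6$ simple roots.
But $(2-\lambda^2)t^2$ is the square of the polynomial
$\tr\bigl(M(-m,N-m)(XY-YX)\bigr)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:chain}
Suppose that there is a left fold with parameter $p$, and define $D$ as above.
Let $b,n\geq1$ with $b+np<2m$, and put $s=2m-b$.
\begin{enumerate}
\item[(a)] Let $j=m-b-np$. If $d_i\neq D_{s-i}$ for all $i\in(j,m)$, then
$j\geq1$ and no match on $[-m,j]$ is blocked at $j$.
\item[(b)] Let $j=b+np-m$. If $d_i=D_{s+i}$ for all $i\in(-m,j)$, then $j\leq0$
and no match on $[j,m]$ is blocked at $j$.
\end{enumerate}
\end{lemma}

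\begin{proof}
(a) By Lemma~\ref{lem:long} it is enough to show that $j\geq1$, so suppose that
$j\leq0$. The relation $D_i\neq D_{s-i}$ is symmetric under $i\mapsto s-i$, so
it holds on all of $(j,s-j)=(j,m+np)$. In particular $s$ is odd. Put
$h=(s+p)/2>0$; this is the midpoint of the non-empty interval $J=(j+p,m+np)$.
By~(\ref{eq:D}),
\[ c_i=c_{2h-i}\quad(i\in J),\qquad c_h=D_h+D_{s-h}=1. \]
So $h\leq m$. Let $N$ be the $2$-part of $h$. By Lemma~\ref{lem:c}(c) the points
$h\pm N$ lie outside $J$. Hence $N\geq m+np-h\geq p$ and
$h\leq N+j+p\leq2N$, so $h=N$. Thus $m=N+r$ with $0\leq r<N$, and $r>0$ because
$m$ is not a power of $2$. By~(\ref{eq:blocks}), $c_r\neq c_{2N-r}$. Therefore
$2N-r\geq m+np$, and in particular $2r<N$.

Put $E_i=D_i+D_{i-N}$ for $i\in(-r,2N-r)$. If $i$ and $i-p$ both lie in this
interval, then~(\ref{eq:D}) and~(\ref{eq:blocks}) give
\[ E_i+E_{i-p}=c_i+c_{i-N}=c^{(r)}_{i+N}+c^{(r)}_{i-2N}=0. \]
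So $E_i$ depends only on $i$ modulo $p$. For the $p$ values $i\in[m,m+p)$ we
have $s-i\in(-m,m-p)$, so the fold gives $D_i=1+D_{s-i}=D_{i-2N}$. That is,
$E_i=E_{i-N}$. As $N$ is coprime to $p$, it follows that $E$ is constant. The
value $0$ contradicts Lemma~\ref{lem:two}(a), and the value $1$ contradicts
Lemma~\ref{lem:anti}.

(b) Suppose first that $j\geq1$ and $p<m$. By~(\ref{eq:D}),
$c_s=d_0+d_{-p}=1$, so $s\leq m$. Since $m-s<j$, the sequence $d$ has period
$s$, so $s=m$ by Lemma~\ref{lem:two}(a). If $m$ is even then $c_{m/2}=1$,
contrary to Lemma~\ref{lem:c}(a). If $m$ is odd then the fold and the
translation by $m$ agree at $-(m+p)/2$ and both respect this point, which is
impossible.

Suppose next that $j\geq1$ and $p=m$. Then $m$ is odd, $n=1$ and $s=m+q$, where
$q=m-j$. For $0<i<j$, (\ref{eq:D}) gives $c_i=c_{s+i}=0$. As $c_1+c_2=c_0=1$, we
have $j\leq2$. The hypothesis also gives $d_{-q}=D_m=1+d_0$, and $d_i=d_{i+q}$
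for $-q<i<j$. Hence $c_q=1+d_q+d_{-q}=0$. Since $c_{m-1}=1$, it follows that
$j=2$ and $q=m-2$. But then $c_{q-1}=1+d_{-1}+d_1=c_1=0$ and $c_{q+1}=1$,
contrary to Lemma~\ref{lem:c}(b).

Thus $j\leq0$. Suppose that a match on $[j,m]$ is blocked at $j$. By
Lemma~\ref{lem:long} and symmetry it is a translation $i\mapsto i-q$, where
$0<q<m+j$. So $d$ has period $q$ on $(j-q,m)$, and $d_{j-q}\neq d_j$. We compare
$q$ with $p$.

If $q=p$, then $c_i=0$ on $(0,m)$ by~(\ref{eq:D}), contrary to $c_{m-\ell}=1$.

If $q>p$, then $j<m-p$, so the fold respects $j-q$ and $j$. It takes them to $i$
and $i-q$, where $i=q-p-j\in(j,m)$. Since $d_i=d_{i-q}$, we get $d_{j-q}=d_j$, a
contradiction.

If $q<p$, the hypothesis shows that $d$ takes the same values on $[j-q,j)$ as on
$[m-q,m)$. By periodicity, its sum over $[m-q,m)$ equals its sum over $(j-q,j]$.
Again $d_{j-q}=d_j$, a contradiction.
\end{proof}

We now turn to diagrams. Suppose that Proposition~\ref{prop} is false. As $y$
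has order $4$ in $\Gamma$, some word
\[ u=y^{b_1}xy^2x\,y^{b_2}xy^2x\cdots y^{b_t}xy^2x
\qquad(t\geq1,\ 1\leq b_i\leq3) \]
is trivial in $\Gamma$. Consider a diagram for $u$ with as few faces as
possible.

The straight corners cut the boundary of each face into \emph{sides}. Sides of
the outer face have at most two edges. An inner face has two sides. Reading it
in the direction in which it spells $w^2$, we identify each side with $[-m,m]$,
so that the letter read at $i\in(-m,m)$ is $y^{\e_i}$. At each straight corner
of an inner face, the end $m$ of one side meets the end $-m$ of the other. The
\emph{weight} of a side is the sum of the weights of its breaks.

The breaks cut the sides into \emph{segments}, and segments are glued in pairs.
Suppose that a segment of an inner side is glued to a segment of an inner side,
as must happen if it has more than two edges. In our coordinates the gluing is
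not the identity. For otherwise two distinct faces would be mirror images across
a common edge and could be cancelled, contrary to minimality. Since the two
segments have the same image in $K$, the gluing is therefore a match, which we
call \emph{the match of the segment}.

At a vertex of degree $3$ the two odd corners have equal labels, rather than
inverse ones. This has the following consequence.
\begin{itemize}
\item[$(*)$] Let $j$ be a break of an inner side, at a vertex of degree $3$. Of
the two segments meeting at $j$, one is glued to a segment ending at the
straight corner. The other is glued to a segment ending at the second odd
corner, and its match, if it has one, is blocked at $j$.
\end{itemize}

A \emph{left rung} is a segment $[-m,m-p]$ whose match is the left fold with
parameter $p$. \emph{Right rungs} are defined symmetrically. A rung has at least
$m$ edges and is glued to another rung, and the break at its end is next to a
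straight corner. Among the diagrams for $u$ with fewest faces, we fix one with
as many rungs as possible.

By Lemma~\ref{lem:long} every inner side has a break. Call an inner side
\emph{light} if it has weight $1$.

\begin{lemma}\label{lem:light}
The break of a light side lies at a vertex of degree $3$, and exactly one of the
two segments of the side is a rung.
\end{lemma}

\begin{proof}
Let $Z$ be a light side with break $j$. If one of its segments is a rung, then
the break is next to a straight corner. As it has weight $1$, its vertex has
degree $3$, and by $(*)$ the other segment is not a rung. So we need only find
one rung.

We claim that if the match $f$ of $[-m,j]$ is a left fold with parameter $p$,
and $j>-p$, then $[-m,j]$ is a rung. Suppose instead that $j<m-p$. Then $f$
respects $j$, so $[j,m]$ is not a rung, by the first paragraph and $(*)$. The
segment $[-m,j]$ is glued to the segment $[-p-j,m-p]$ of a side $A$. This side
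has at least two breaks, so $A\neq Z$. The part $[-m,-p-j]$ of $A$ is a union of
segments and has fewer than $m$ edges, so none of its edges lies in a rung.

For $i=j,\dots,m-p-1$ in turn, consider the edge $[i,i+1]$ of $Z$ and the edge
$f[i,i+1]$ of $A$. They start at the same vertex and have the same image in $K$.
If they are not already glued together, glue them to each other, and glue their
former partners to each other. This is a diamond move~\cite{CH}. It splits the
initial vertex in two, and either merges two terminal vertices or splits a
common one. The result is accordingly one sphere or two, and the second outcome
is excluded by minimality. These moves disturb no existing rung, and they make
$[-m,m-p]$ a rung of $Z$. This contradicts the choice of diagram and proves the
claim.

By symmetry we may now assume that $j\geq0$. By the claim and
Lemma~\ref{lem:long}, we may assume that the match of $[-m,j]$ is a translation
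and that $j\leq1$. Then $[j,m]$ also has a match $g$. If $g$ were a translation,
Lemma~\ref{lem:two}(b) would show that the break lies between two straight
corners, and it would have weight $2$. So $g$ is a right fold with parameter
greater than $j$: use Lemma~\ref{lem:long} and symmetry if $j=0$, and
Lemma~\ref{lem:two}(c) if $j=1$. By the symmetric form of the claim, $[j,m]$ is
a rung.
\end{proof}

We redistribute the weight as follows. Each light side $Z$ takes one unit from
the other odd corner at the vertex of its break. The segment of $Z$ that is not
a rung is glued to a segment ending at that corner, and we say that the latter
segment is \emph{charged by $Z$}. No corner pays more than once, so the outer
face is left with non-negative weight. Each side pays one unit for each of its
charged segments.

\begin{lemma}\label{lem:final}
After redistribution every inner side has weight at least $2$.
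\end{lemma}

\begin{proof}
Call a segment a \emph{middle} segment if both of its ends are breaks. We first
show that a charged segment of an inner side is a middle segment. By symmetry,
suppose that it is charged by a side with a left rung $[-m,m-p]$. By $(*)$ the
match $g$ of $[m-p,m]$ is blocked at $m-p$. If the charged segment is not a
middle segment then $g(m)=\pm m$, so $g(i)=-i$. Then $c_i=0$ on $(m-p,m)$ and
$c_{m-p}=1$, so $p=\ell$. Since $p$ is odd, $p=\ell=1$, contrary to
Lemma~\ref{lem:p1}.

In particular light sides pay nothing, and end with weight $2$. Suppose that
some other inner side $B$ ends with weight less than $2$. If $B$ has $n$ middle
segments then it has $n+1$ breaks. So every middle segment is charged, every
break of $B$ had weight $1$, and $n\geq1$.

Direct each middle segment of $B$ so that its \emph{tail} is at the break of the
light side charging it. Its \emph{head} is then at a straight corner of the face
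containing that light side. Two tails cannot meet at a break of $B$, by $(*)$.
Two heads cannot meet, since the break would then lie between two straight
corners and have weight $2$. So all the middle segments point the same way.
Number the segments of $B$ in this direction as $S_0,S_1,\dots,S_{n+1}$, and let
$Z_i$ be the side charging $S_i$ for $1\leq i\leq n$.

By symmetry assume that $Z_n$ has a left rung. The partner of this rung has its
end $-m$ at the straight corner at the tail of $S_n$. The other side at that
corner has its end $m$ there, and its last segment is glued to $S_{n-1}$. So if
$n>1$ then $Z_{n-1}$ also has a left rung. Continuing in this way, we find that
every $Z_i$ has a left rung, and that $S_0$ is glued to a segment $[m-b,m]$ of
an inner side, with $m$ at the tail of $S_1$.

These rungs all have the same parameter. For suppose that parameters $p<p'$
occur. The composite of the two folds is a match $i\mapsto i+p'-p$ on
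$[-m,m-p']$, so $p'=m$ by Lemma~\ref{lem:long}. Then $[0,m]$ has a match that is
blocked at $0$. By Lemma~\ref{lem:long} and symmetry this match is a
translation, which contradicts Lemma~\ref{lem:two}(b).

Let $p$ be the common parameter, and let $j$ be the head of $S_n$. Read $B$ from
the start of $S_0$ up to $j$, recording each letter $y$ as $0$ and each letter
$y^{-1}$ as $1$. Inside $S_0$ we read $d_{m-b+1},\dots,d_{m-1}$. For
$1\leq i\leq n$ we read $1+d_{m-p}$ at the tail of $S_i$, by $(*)$, and then
$d_{m-p+1},\dots,d_{m-1}$ inside $S_i$. Altogether we read the terms $D_i$ with
$m-b<i<m+np$. This is the hypothesis of Lemma~\ref{lem:chain}(a) if the
coordinate on $B$ decreases as we read, and of Lemma~\ref{lem:chain}(b) if it
increases. In either case $S_{n+1}$ has at least $m$ edges, so it has a match,
and this match is not blocked at $j$.

However, the break $j$ had weight $1$ and is next to the straight corner at the
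end of $Z_n$. So its vertex has degree $3$, and by $(*)$ the match of $S_{n+1}$
is blocked at $j$. This is a contradiction.
\end{proof}

If the diagram has $F$ faces, then by Lemma~\ref{lem:final} its total weight is
at least $4(F-1)$. This contradicts Lemma~\ref{lem:euler}.
Proposition~\ref{prop} follows, and with it the Main Theorem.

\end{document}
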